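\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\rk}{rk}

\title{A sharp dimension threshold for forbidden induced subposets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a poset of height $h$, let $\F\subset[k]^n$ contain no induced copy of $P$, and let $w$ be the width of $[k]^n$. Tomon proved that $|\F|\le |P|^{c_h}w$ if $n>2|P|$, where $c_h=2^{O(h\log h)}$. We determine the exact range of this theorem. For $|P|\ge4$ it holds whenever $n\ge\lfloor |P|/2\rfloor$, and one can take $c_h=O(h\log 2h)$. If $n\ge(1/2+\varepsilon)|P|$, then the height plays no role, and
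$$|\F|\le |P|^{O(\log(1/\varepsilon))}w.$$

The threshold $|P|/2$ is sharp even among posets that embed into $n$-dimensional grids. We construct posets of height $3$ and dimension at most $n=(1/2-o(1))|P|$ for which $|\F|/w$ can be as large as $2^{|P|^{1/17}}$.
\end{abstract}

\section{Introduction}

We begin with some terminology. All posets are finite, and logarithms are to base $2$. The \emph{height} and the \emph{width} of a poset are the maximum sizes of a chain and of an antichain in it. The \emph{grid} $[k]^n$ is ordered coordinatewise, and $z(x)$ denotes the $x$-th coordinate of a point $z$. A poset $P$ \emph{embeds} into $\F\subset[k]^n$ if there is a map $\psi:P\to\F$ such that $u\le v$ if and only if $\psi(u)\le\psi(v)$. The image of $\psi$ is an \emph{induced copy} of $P$, and $\F$ is \emph{(induced $P$)-free} if it contains no such copy. The \emph{dimension} $\dim P$ is the least $n$ such that $P$ embeds into $[k]^n$ for some $k$.

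The size of (induced $P$)-free families was first studied in the Boolean lattice $[2]^n$, whose width is $\binom{n}{\lfloor n/2\rfloor}$. Lu and Milans \cite{LM} showed that such a family has size $O(|P|)\binom{n}{\lfloor n/2\rfloor}$ if $P$ has height $2$. Methuku and P\'alv\"olgyi \cite{MP} proved the bound $C_P\binom{n}{\lfloor n/2\rfloor}$ for every $P$, and Tomon extended their result to grids.

\begin{theorem}[Tomon \cite{T1}]\label{thm:finite}
For every poset $P$ there is a constant $C_P$ such that if $n\ge\dim P$, then every (induced $P$)-free family $\F\subset[k]^n$ satisfies $|\F|\le C_Pw$, where $w$ is the width of $[k]^n$.
\end{theorem}

As observed in \cite{T1}, the constant $C_P$ has to be exponential in a power of $|P|$ already for some posets of dimension $2$. Later, Tomon showed that the constant is polynomial if the height is bounded and the grid has enough coordinates.

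\begin{theorem}[Tomon \cite{T2}]\label{thm:tomon}
If $P$ has height $h$ and $n>2|P|$, then every (induced $P$)-free family $\F\subset[k]^n$ satisfies $|\F|\le|P|^{c_h}w$, where $c_h=2^{O(h\log h)}$.
\end{theorem}

How many coordinates are really needed? By Hiraguchi's inequality \cite{H}, we have $\dim P\le\lfloor|P|/2\rfloor$ whenever $|P|\ge4$. Equality holds for the \emph{standard example}, the height $2$ poset formed by the singletons of a set and their complements. If $n<\dim P$, then the whole grid is (induced $P$)-free, and it has at least $kw$ elements. So the range $n\ge\lfloor|P|/2\rfloor$ is the most one can hope for in Theorem \ref{thm:tomon}.

\subsection{Our results}

Our main theorem covers this entire range. It also improves $c_h$ exponentially, and it removes the dependence on the height as soon as $n$ is slightly above $|P|/2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $P$ be a poset of height $h$ with $|P|\ge4$, let $k\ge1$ and $n\ge\lfloor|P|/2\rfloor$, and let $w$ be the width of $[k]^n$. If $\F\subset[k]^n$ is (induced $P$)-free, then
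$$|\F|\le|P|^{C\min\{h\log 2h,\ \log(h\log|P|)\}}\,w.$$
If moreover $n\ge(1/2+\varepsilon)|P|$ for some $0<\varepsilon\le1/2$, then
$$|\F|\le|P|^{C\log(1/\varepsilon)}\,w.$$
\end{theorem}

The standard example is a trivial obstruction, as it does not embed into grids of smaller dimension at all. One might therefore expect a polynomial bound for posets of bounded height whenever $n\ge\dim P$, the range of Theorem \ref{thm:finite}. Our second result shows that this fails just below $|P|/2$.

\begin{theorem}\label{thm:lower}
For every sufficiently large $n$ there is a poset $P$ of height $3$ with $\dim P\le n$ and $|P|=2n+O(n^{3/4})$ that has the following property. For some $k$, there is an (induced $P$)-free family $\F\subset[k]^n$ with
$$|\F|\ge2^{|P|^{1/17}}w,$$
where $w$ is the width of $[k]^n$.
\end{theorem}

Thus, as $n/|P|$ passes $1/2$, the worst finite value of the constant drops from exponential in a power of $|P|$ to polynomial.

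We were not able to decide whether the exponent can be an absolute constant at $n=\lfloor|P|/2\rfloor$ itself. There, for posets of unbounded height, Theorem \ref{thm:main} gives only $|P|^{O(\log|P|)}w$. We also make no attempt to optimize $C$. In particular, we do not settle the question, raised in \cite{T2}, of whether the constant for the Boolean lattice is linear in $|P|$.

\subsection{Matrix patterns}

We use two results on forbidden patterns in $0$--$1$ matrices, which we state for subsets of grids. The first is the higher dimensional form of the Marcus--Tardos theorem \cite{MT}. The proof of Theorem \ref{thm:main} needs it only for bounded $n$ and $|S|$.

\begin{theorem}[Klazar and Marcus \cite{KM}]\label{thm:KM}
Let $<_1,\dots,<_n$ be linear orders on a finite set $S$. There is a constant $c$ such that for every $k$ and every $\F\subset[k]^n$ with $|\F|>ck^{n-1}$, some map $\psi:S\to\F$ satisfies $\psi(u)(x)<\psi(v)(x)$ whenever $u<_xv$.
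\end{theorem}

A set $M\subset[k]^2$ \emph{contains $J_\ell$ as an interval minor} if there are pairwise disjoint intervals $R_1,\dots,R_\ell$ and pairwise disjoint intervals $R'_1,\dots,R'_\ell$ such that $M$ meets every $R_i\times R'_j$. The following is \cite[Theorem 6]{F}, with the parameters chosen as in the paragraph preceding Corollary 7 of that paper.

\begin{theorem}[Fox \cite{F}]\label{thm:fox}
Let $\ell$ be sufficiently large and $k=2^{\lfloor\sqrt\ell/8\rfloor}$. There is a set $M\subset[k]^2$ with $|M|\ge k^{3/2}$ that does not contain $J_\ell$ as an interval minor.
\end{theorem}

\subsection{Overview of the proof}

As in \cite{T2}, it is enough to work in a single dimension $d$. In Section \ref{sect:reduction} we recall this reduction, and we show that $P$ embeds into $[7]^{\lfloor|P|/2\rfloor}$ with about $h/6$ coordinates to spare.

Section \ref{sect:fixed} contains the main argument. Instead of $P$, we look for a configuration that contains every subposet of $[7]^{d-\sigma}$ of height $h$, where $\sigma$ is the number of spare coordinates. We cut the grid into blocks and handle the sparse ones by induction on $k$, as in \cite{MT,T2}. In the dense blocks, a shattering argument takes care of a constant fraction of the coordinates at once. Hence we need only $O(\log d)$ rounds, and only boundedly many if $\sigma$ is linear in $d$.

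Contracting blocks preserves only strict inequalities, so the coordinates handled in a round must also increase from one level of $P$ to the next. Choosing these $h$ offsets immediately costs a factor exponential in $h$. To avoid this, we let each point carry a list of admissible offsets and make the choice at the very end. A supermodular version of the shattering lemma shows that the lists stay rich enough.

Theorem \ref{thm:lower} is proved in Section \ref{sect:lower}. We use $2n+O(n^{3/4})$ elements to make all $n$ coordinates rigid. Then $O(n^{3/4})$ further elements force a large interval minor in the projection to any two coordinates.

\section{Reduction to fixed dimension}\label{sect:reduction}

The next result lets us pass from one dimension to all larger ones.

\begin{theorem}[Tomon {\cite[Theorem 9]{T2}}]\label{thm:transfer}
Suppose that for every $m$, each (induced $P$)-free family in $[m]^d$ has size at most $Dm^{d-1}$. Then for all $n\ge d$ and all $k$, each (induced $P$)-free family in $[k]^n$ has size $O(D\sqrt d\,w)$, where $w$ is the width of $[k]^n$ and the implied constant is absolute.
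\end{theorem}

We also need the fact that Hiraguchi's inequality holds with chains of bounded length.

\begin{theorem}[Trotter \cite{Tr}]\label{thm:trotter}
Every poset with $p\ge6$ elements embeds into $[4]^{\lfloor p/2\rfloor}$.
\end{theorem}

A long chain saves coordinates. The proof of this is Hiraguchi's chain removal argument \cite{H}.

\begin{lemma}\label{lem:spare}
Let $P$ be a poset of height $h$ with $p\ge4$ elements, and let $j=\max\{0,\lfloor(h-4)/6\rfloor\}$. Then $P$ embeds into $[7]^{\lfloor p/2\rfloor-j}$.
\end{lemma}

\begin{proof}
Remove $j$ disjoint chains of size $6$. At least $4$ elements remain, and they embed into $[7]^{\lfloor p/2\rfloor-3j}$. This follows from Theorem \ref{thm:trotter}, or from Hiraguchi's inequality if only $4$ or $5$ elements remain. So it suffices to put back one chain $\Gamma$ of size $6$ at the cost of two coordinates.

Extend each existing coordinate $\phi$ to $\Gamma$ by letting $\phi(v)$ be the maximum of $\phi(u)$ over the already embedded elements $u\le v$, or $1$ if there are none. Add the coordinates
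$$\phi'(v)=1+|\{c\in\Gamma:c\le v\}|,\qquad \phi''(v)=1+|\{c\in\Gamma:v\not\le c\}|.$$
All coordinates are order preserving and take values in $[7]$. Suppose that $u\not\le v$. If $u\in\Gamma$, then $\phi'(u)>\phi'(v)$. If $v\in\Gamma$, then $\phi''(u)>\phi''(v)$. Otherwise $\phi(u)>\phi(v)$ for an old coordinate $\phi$.
\end{proof}

\section{Bounds in fixed dimension}\label{sect:fixed}

Theorem \ref{thm:main} will follow from the next statement, in which $C_0=118000$.

\begin{theorem}\label{thm:fixed}
Let $0\le\sigma<d$ be integers, let $P$ be a poset of height $h$ that embeds into $[7]^{d-\sigma}$, and let $\F\subset[k]^d$ be (induced $P$)-free.
\begin{enumerate}
\item[(i)] We have $|\F|\le(2d)^{O_h(1)}k^{d-1}$.
\item[(ii)] If $\sigma\ge C_0\log3h$ and $r=\log(2d/\sigma)$, then $|\F|\le\sigma\cdot\min\{2hr,(2h)^h\}^{O(r)}\,k^{d-1}$, where the implied constant is absolute.
\end{enumerate}
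\end{theorem}

Fix $h$ and $\sigma$ for the proof of this theorem. A \emph{label grid} is a set $\Lambda=[T_1]\times\dots\times[T_\nu]$ with $\nu\ge0$. For $t,t'\in\Lambda$, write $t\ll t'$ if $t(i)<t'(i)$ for all $i\in[\nu]$. If $\nu=0$, then $\Lambda$ is \emph{trivial}: it has one element $t$, and $t\ll t$. A \emph{labelled family} is a set $\F\subset[k]^n\times\Lambda$, and the \emph{list} of a point $z\in[k]^n$ is $\F(z)=\{t:(z,t)\in\F\}$. We identify ordinary families with labelled families whose label grid is trivial.

The following configuration is a universal version of the strong copies of \cite{T2}.

\begin{definition}
A \emph{stack} in $\F\subset[k]^n\times\Lambda$ consists of a set $Y\subset[n]$ with $|Y|\ge n-\sigma$, labels $t_1\ll\dots\ll t_h$, and points $z^{i,a}\in[k]^n$ for $i\in[h]$ and $a\in[7]^Y$, such that $t_i\in\F(z^{i,a})$ and
$$z^{i,a}(x)<z^{j,b}(x)\quad\text{whenever }(a(x),i)\text{ is lexicographically smaller than }(b(x),j).$$
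Here $x$ ranges over $[n]$, and we set $a(x)=b(x)=1$ for $x\notin Y$.
\end{definition}

\begin{lemma}\label{lem:stack}
If $P$ has height $h$ and embeds into $[7]^{d-\sigma}$, then every family $\F\subset[k]^d$ with a stack contains an induced copy of $P$.
\end{lemma}

\begin{proof}
Let $\phi$ embed $P$ into $[7]^Y$, and let $\rk(v)\in[h]$ be the size of the longest chain with top element $v$. Put $\psi(v)=z^{\rk(v),\phi(v)}$. If $u<v$, then $\phi(u)\le\phi(v)$ and $\rk(u)<\rk(v)$, so $\psi(u)$ is smaller than $\psi(v)$ in every coordinate. If $u\not\le v$, then $\phi(u)(x)>\phi(v)(x)$ for some $x\in Y$, so $\psi(u)(x)>\psi(v)(x)$.
\end{proof}

\subsection{Solid lists}

For $A\subset\Lambda$, let $\partial A=\sum_{i=1}^\nu|\pi_i(A)|$, where $\pi_i$ deletes the $i$-th coordinate. Thus $\partial A$ counts the axis-parallel lines that meet $A$. The next lemma is a variant of \cite[Lemma 13]{T2} and has the same proof.

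\begin{lemma}\label{lem:chain}
If $|A|>(h-1)\partial A$, then $A$ contains elements $t_1\ll\dots\ll t_h$.
\end{lemma}

\begin{proof}
Let $A_h=A$. To get $A_{j-1}$ from $A_j$, go through the directions $1,\dots,\nu$, and in each one delete the last remaining point of every line. This deletes at most $\partial A$ points, so $A_1\ne\emptyset$. Given $t\in A_{j-1}$, undo the deletions in reverse order, each time moving to the restored point on the current line. We arrive at some $t'\in A_j$ with $t\ll t'$. Starting from any $t_1\in A_1$, this yields the sequence.
\end{proof}

For an integer $K\ge1$, define
$$e_K(A)=|A|-K\,\partial A,\qquad \omega_K(L)=\max_{A\subset L}e_K(A).$$
Call $L\subset\Lambda$ \emph{$K$-solid} if $\omega_K(L)=e_K(L)$. Since $e_K(\emptyset)=0$, a $K$-solid set satisfies $\partial L\le|L|/K$. Recall that a set function $\omega$ is \emph{supermodular} if $\omega(A\cup B)+\omega(A\cap B)\ge\omega(A)+\omega(B)$ for all $A$ and $B$.

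\begin{lemma}\label{lem:solid}
\begin{enumerate}
\item[(a)] The function $\omega_K$ is increasing and supermodular, and $0\le\omega_K(L)\le|L|$.
\item[(b)] Every $L$ has a $K$-solid subset of size at least $\omega_K(L)$.
\item[(c)] A union of $K$-solid sets is $K$-solid.
\item[(d)] If $K\ge2$ and $L$ is $K$-solid, then $e_{K-1}(L)\ge|L|/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Considering each line separately gives $\partial(A\cup B)+\partial(A\cap B)\le\partial A+\partial B$, so $e_K$ is supermodular. Applying this to sets that attain $\omega_K(L)$ and $\omega_K(L')$ shows that $\omega_K$ is supermodular. The rest of (a) is clear. For (b), take a set that attains $\omega_K(L)$.

If $L$ is $K$-solid, then every set $A$ satisfies $e_K(A\cup L)\ge e_K(A)+e_K(L)-e_K(A\cap L)\ge e_K(A)$. So if $L$ and $L'$ are $K$-solid and $A\subset L\cup L'$, then $e_K(A)\le e_K(A\cup L)\le e_K(L\cup L')$, which proves (c). Finally, (d) follows from $\partial L\le|L|/K$.
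\end{proof}

A labelled family is \emph{$K$-solid} if all of its lists are. Let $f(n,\Lambda,K)$ be the least $f\in[1,\infty]$ such that
$$|\F|\le f\,|\Lambda|\,k^{n-1}$$
for every $k$ and every $K$-solid family $\F\subset[k]^n\times\Lambda$ with no stack. If $\Lambda$ is trivial, then every family is $K$-solid for every $K$, and we simply write $f(n)$.

\begin{lemma}\label{lem:base}
If $1\le n\le\sigma$, then $f(n,\Lambda,h)\le h^2\sigma$.
\end{lemma}

\begin{proof}
Let $\F$ be $h$-solid with no stack, and view it as a subset of the grid $[k]^n\times\Lambda$. It meets at most $|\F|/h$ lines in the directions of $\Lambda$, and at most $n|\Lambda|k^{n-1}$ other lines. A sequence as in Lemma \ref{lem:chain} would be a stack with $Y=\emptyset$. Therefore $|\F|\le(h-1)(|\F|/h+n|\Lambda|k^{n-1})$, which gives the bound.
\end{proof}

\subsection{Shattering with lists}

Suppose that a set $L(a)\subset\Lambda$ is given for every $a\in[q]^I$, where $I$ is finite. For $X\subset I$, put
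$$L^X=\bigcap_{b\in[q]^X}\ \bigcup_{a:\,a|_X=b}L(a).$$
In words, $t\in L^X$ if the points whose list contains $t$ show every possible pattern on $X$. For $|\Lambda|=1$, the next lemma is Pajor's form \cite{Pa} of the Sauer--Shelah lemma over an alphabet of size $q$; see also \cite{A,KaM}. We observe that the usual induction uses nothing but supermodularity.

\begin{lemma}\label{lem:shatter}
Let $\omega$ be an increasing supermodular function on the subsets of $\Lambda$. If $X$ contains each element of $I$ independently with probability $1/q$, then
$$\E\,\omega(L^X)\ge q^{-|I|}\sum_{a\in[q]^I}\omega(L(a)).$$
\end{lemma}

\begin{proof}
We use induction on $|I|$. For $I=\emptyset$ we have equality. Otherwise fix $x\in I$, and for $j\in[q]$ let $L_j$ be the restriction of $L$ to the points with $a(x)=j$. For $X'\subset I\setminus\{x\}$ we have
$$L^{X'\cup\{x\}}=\bigcap_{j}L_j^{X'}\qquad\text{and}\qquad L^{X'}\supset\bigcup_jL_j^{X'}.$$
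Any $A,B\subset L^{X'}$ satisfy $\omega(A\cap B)\ge\omega(A)+\omega(B)-\omega(L^{X'})$. Using this $q-1$ times, we get
$$\frac1q\,\omega(L^{X'\cup\{x\}})+\frac{q-1}{q}\,\omega(L^{X'})\ge\frac1q\sum_{j=1}^q\omega(L_j^{X'}).$$
Now take the expectation over $X'=X\setminus\{x\}$ and apply the induction hypothesis to each $L_j$.
\end{proof}

\subsection{Removing a constant fraction of the coordinates}

The following lemma is the key step. Its cost does not depend on $n$ or on $\Lambda$.

\begin{lemma}\label{lem:step}
Let $K\ge3$ and $n\ge2000\log K$ be integers, and let $T=112K^5$ and $m=\lceil n/60\rceil$. Then
$$f(n,\Lambda,K)\le K^{35}f(n-m,\Lambda\times[T],K-2).$$
\end{lemma}

\begin{proof}
Write $f'=f(n-m,\Lambda\times[T],K-2)$ and $s=14T$. First suppose that $s$ divides $k$, and let $\F\subset[k]^n\times\Lambda$ be $K$-solid with no stack. For $u\in[k/s]^n$, the \emph{block} $B_u$ is the set of points $z$ with $\lceil z(x)/s\rceil=u(x)$ for all $x$. The \emph{contraction} of $\G\subset\F$ is the labelled family $\G/s\subset[k/s]^n\times\Lambda$ with lists $(\G/s)(u)=\bigcup_{z\in B_u}\G(z)$. By Lemma \ref{lem:solid}(c), the family $\F/s$ is $K$-solid. It has no stack, because a stack is defined by strict inequalities and would lift to $\F$.

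Choose $\G\subset\F$ to maximize
$$\Phi(\G)=\sum_{z\in[k]^n}e_{K-1}(\G(z))-\frac{s^{n-1}}{2K}\,|\G/s|.$$
Then $\G$ is $(K-1)$-solid, as otherwise shrinking a list would increase $\Phi$. Also, deleting elements of $\G$ lowers the first sum by at most their number. Hence, by maximality,
\begin{equation}\label{eq:heavy}
|\{z\in B_u:t\in\G(z)\}|\ge\frac{s^{n-1}}{2K}\qquad\text{for every }(u,t)\in\G/s.
\end{equation}
Finally, Lemma \ref{lem:solid}(d) gives
\begin{equation}\label{eq:large}
s^n|\G/s|\ge|\G|\ge\Phi(\G)\ge\Phi(\F)\ge\frac{|\F|}{K}-\frac{s^{n-1}}{2K}\,|\F/s|.
\end{equation}

\begin{claim}\label{claim}
$|\G/s|\le f'\,T|\Lambda|(k/s)^{n-1}$.
\end{claim}

\begin{proof}
We may assume that $\G\ne\emptyset$. Write $U_u=(\G/s)(u)$ and $\omega=\omega_{K-2}$. Split $[n]$ into two parts $I_1,I_2$ of size at least $\lfloor n/2\rfloor$, and let $I$ be one of them, chosen uniformly at random. For $y\in(\mathbb Z/s\mathbb Z)^I$, let $M_u(y)$ be the union of the lists $\G(z)$ over all $z\in B_u$ with $z(x)\equiv y(x)\pmod s$ for every $x\in I$. This is a $(K-1)$-solid subset of $U_u$, so $\omega(M_u(y))\ge|M_u(y)|/K$.

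Let $t\in U_u$. The set in (\ref{eq:heavy}) has density at least $1/(2Ks)$ in $B_u$, and it lies in the product of its projections to $I_1$ and $I_2$. So the average density of these two projections is at least $(2Ks)^{-1/2}=1/(56K^3)$. Summing over $t$, we find that for uniformly random $y$,
\begin{equation}\label{eq:proj}
\E\,\omega(M_u(y))\ge\frac{|U_u|}{56K^4}=\frac{2K}{T}\,|U_u|.
\end{equation}

Now choose $\rho_x\in\{0,\dots,s-1\}$ uniformly for each $x\in I$, and let $X$ contain each element of $I$ with probability $1/7$, all independently. For $\tau\in[T]$ and $a\in[7]^I$, put
$$y_{a,\tau}(x)=\rho_x+(a(x)-1)T+\tau,\qquad L_{u,\tau}(a)=M_u(y_{a,\tau}).$$
For fixed $I$, $a$ and $\tau$, the vector $y_{a,\tau}$ is uniform modulo $s$. So Lemma \ref{lem:shatter} and (\ref{eq:proj}) show that
$$R=\sum_u\sum_{\tau=1}^T\omega(L_{u,\tau}^X)$$
satisfies $\E R\ge2K|\G/s|$. On the other hand, $R\le T|\G/s|$ always holds.

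Call $x$ \emph{usable} if $x\in X$ and $\rho_x<7T$. In this case $1\le y_{a,\tau}(x)\le s$ for all $a$ and $\tau$. Given $I$, the number of usable coordinates is binomial with mean $|I|/14\ge n/30$. By Chernoff's inequality, it is less than $n/60$ with probability at most $e^{-n/240}\le K^{-12}\le K/T$. Such outcomes contribute at most $K|\G/s|$ to $\E R$. Hence we can fix an outcome in which $R\ge K|\G/s|$ and there is a set $W$ of $m$ usable coordinates.

Let $N_u=\{(t,\tau):t\in L^X_{u,\tau}\}\subset\Lambda\times[T]$. If $A_\tau\subset L^X_{u,\tau}$ attains $\omega(L^X_{u,\tau})$ and $A=\bigcup_\tau A_\tau\times\{\tau\}$, then $\partial A\le\sum_\tau\partial A_\tau+|U_u|$. Therefore
$$\sum_u\omega_{K-2}(N_u)\ge R-(K-2)|\G/s|\ge|\G/s|.$$
By Lemma \ref{lem:solid}(b), there is a $(K-2)$-solid family $\mathcal H\subset[k/s]^n\times(\Lambda\times[T])$ with $|\mathcal H|\ge|\G/s|$ and $\mathcal H(u)\subset N_u$ for all $u$. Fixing the coordinates in $W$ splits $\mathcal H$ into $(k/s)^m$ slices, each of which is a $(K-2)$-solid family of dimension $n-m$. The claim follows from the definition of $f'$ once we show that no slice has a stack.

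Suppose that the slice given by $u|_W=u_0$ has a stack with set $Y\subset[n]\setminus W$, labels $(t_i,\tau_i)$ and points $u^{i,a}$. Let $b\in[7]^W$. Since $t_i\in L^X_{u^{i,a},\tau_i}$ and $W$ consists of usable coordinates, the block $B_{u^{i,a}}$ contains a point $z=z^{i,(a,b)}$ with $t_i\in\G(z)$ and
$$z(x)=s(u_0(x)-1)+\rho_x+(b(x)-1)T+\tau_i\qquad\text{for all }x\in W.$$
These points form a stack in $\F$ with set $Y\cup W$ and labels $t_1,\dots,t_h$. Indeed, for $x\notin W$ the required inequalities are inherited from the blocks, and for $x\in W$ they hold because $1\le\tau_1<\dots<\tau_h\le T$. This is a contradiction.
\end{proof}

Let $F(k)$ be the maximum of $|\F|/(|\Lambda|k^{n-1})$ over the $K$-solid families $\F\subset[k]^n\times\Lambda$ with no stack. By (\ref{eq:large}) and Claim \ref{claim},
$$F(k)\le\tfrac12F(k/s)+KsTf'$$
whenever $s$ divides $k$. As $F(1)\le1$, we get $F(k)\le2KsTf'$ if $k$ is a power of $s$.

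For general $k$, let $k'$ be the power of $s$ with $k/s<k'\le k$. Keep a random set of $k'$ values in each of the $n$ coordinates. The resulting family is $K$-solid, has no stack, and has expected size $(k'/k)^n|\F|$. Hence $F(k)\le(k/k')F(k')\le2Ks^2Tf'\le K^{35}f'$.
\end{proof}

\subsection{Finding $P$}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
By Lemma \ref{lem:stack}, it suffices to bound $f(d)$. Define $n_0=d$ and $n_{i+1}=n_i-\lceil n_i/60\rceil$, so that $n_{i+1}\le59n_i/60$.

One way to iterate Lemma \ref{lem:step} is to discard the labels after every round. Let $\F\subset[k]^n\times[T]$ be $h$-solid with no stack. Every nonempty list has at least $h$ elements. For each $h$-element set $H\subset[T]$, the points whose list contains $H$ form an ordinary family with no stack. Thus $f(n,[T],h)\le\binom Thf(n)$. Combined with Lemma \ref{lem:step} for $K=h+2$, this gives
\begin{equation}\label{eq:collapse}
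f(n_i)\le(2h)^{O(h)}f(n_{i+1})\qquad\text{if }n_i\ge2000\log(h+2).
\end{equation}

For (i), apply (\ref{eq:collapse}) until we reach a dimension $n<2000\log(h+2)$, which takes $O(\log2d)$ rounds. Let $S=[h]\times[7]^n$, and let $<_x$ be a linear order that sorts the pairs $(i,a)\in S$ lexicographically by $(a(x),i)$, with ties broken arbitrarily. Theorem \ref{thm:KM} shows that $f(n)=O_h(1)$, and (i) follows.

For (ii), let $N$ be the first index with $n_N\le\sigma$. Then $1\le N=O(r)$ and $n_N\ge1$. By (\ref{eq:collapse}) and Lemma \ref{lem:base},
$$f(d)\le(2h)^{O(hr)}\sigma.$$
To get the other bound, we keep the labels and apply Lemma \ref{lem:step} in dimension $n_i$ with $K=h+2(N-i)$, for $i=0,\dots,N-1$. This is allowed, since for $j=N-i$ we have
$$n_i\ge(60/59)^{j-1}\sigma\ge j\sigma/59\ge2000j\log3h\ge2000\log(h+2j).$$
After the last round the parameter $K$ equals $h$. So Lemma \ref{lem:base} yields
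$$f(d)\le(h+2N)^{35N}h^2\sigma\le(2hr)^{O(r)}\sigma.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p=|P|$ and let $j$ be as in Lemma \ref{lem:spare}. Fix an absolute constant $h_0$ such that $j\ge C_0\log3h$ whenever $h>h_0$.

If $h\le h_0$, apply Theorem \ref{thm:fixed}(i) with $d=\lfloor p/2\rfloor$ and $\sigma=0$. By Theorem \ref{thm:transfer} we get $|\F|\le p^{O(1)}w$, which implies both bounds.

Let $h>h_0$. For the first bound, apply Theorem \ref{thm:fixed}(ii) with $d=\lfloor p/2\rfloor$ and $\sigma=j$. Then $r\le\log p$, so Theorem \ref{thm:transfer} gives
$$|\F|\le p^{3/2}\min\{2h\log p,(2h)^h\}^{O(\log p)}w,$$
as required. For the second bound, take $d=\lceil(1/2+\varepsilon)p\rceil\le\min\{n,p\}$ and $\sigma=d-\lfloor p/2\rfloor+j\ge\max\{\varepsilon p,j\}$. Now $r\le\log(2/\varepsilon)\le2\log(1/\varepsilon)$ and $2hr\le p^{O(1)}$. Hence $|\F|\le p^{3/2}(2hr)^{O(r)}w\le p^{O(\log(1/\varepsilon))}w$.
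\end{proof}

\section{Below the threshold}\label{sect:lower}

In this section we prove Theorem \ref{thm:lower}. Throughout, $n$ is sufficiently large. Bir\'o, Hamburger, P\'or and Trotter \cite[Example 1]{BHPT} showed that the non-incidence poset of a projective plane has dimension close to half its size, by considering the highest point and the lowest line in each linear extension. We modify their example so that the same reasoning identifies these extreme elements exactly.

\subsection{A rigid bipartite graph}

\begin{lemma}\label{lem:graph}
There is a bipartite graph $G$ with no $4$-cycle and maximum degree $O(\sqrt n)$, whose classes are disjoint unions $A\cup A^*$ and $B\cup B^*$ with $|A|=|B|=n$ and $|A^*|=|B^*|=t=O(n^{3/4})$, such that:
\begin{enumerate}
\item[(a)] $G$ has a perfect matching between $A$ and $B$;
\item[(b)] every vertex of $A$ has a neighbour in $B^*$, and every vertex of $B$ has a neighbour in $A^*$;
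\item[(c)] sets $I\subset A\cup A^*$ and $J\subset B\cup B^*$ of size at least $t$ span no edge if and only if $I=A^*$ and $J=B^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be a prime with $2\sqrt n\le q\le4\sqrt n$. Let $H$ be the bipartite graph on two copies of $\mathbb F_q^2$ in which $(u,v)$ is joined to $(u',v')$ if $v+v'=uu'$. It is $q$-regular. Two vertices of the same class have one common neighbour if their first coordinates differ, and none otherwise. So $H$ has no $4$-cycle. Also, if $Q$ is its biadjacency matrix, then $QQ^{\top}$ has only the eigenvalues $q$ and $0$ on the orthogonal complement of the constant vector. The expander mixing lemma therefore gives
\begin{equation}\label{eq:mix}
\bigl|e_H(I,J)-|I||J|/q\bigr|\le\sqrt{q|I||J|}
\end{equation}
for all subsets $I,J$ of the two classes, where $e_H(I,J)$ is the number of edges between them.

Take $S\subset\mathbb F_q$ of size $\tau=\lceil2\sqrt q\rceil$, and let $A^*$ and $B^*$ be the two copies of $S\times\mathbb F_q$, so that $t=\tau q$. The edges joining $(u,v)$ to $(u,u^2-v)$ with $u\notin S$ form a matching of size $q(q-\tau)\ge n$. Let $A$ and $B$ consist of the endpoints of $n$ of these edges. Let $G$ be the subgraph of $H$ induced on the four sets, with the edges between $A^*$ and $B^*$ deleted. Each vertex of $A$ has exactly $\tau$ neighbours in $B^*$, and each vertex of $B$ has exactly $\tau$ in $A^*$. So (a) and (b) hold.

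If (c) fails, then after passing to subsets there is an edgeless pair $(I,J)\ne(A^*,B^*)$ with $|I|=|J|=t$. By symmetry, assume that $\alpha=|I\cap A|\ge|J\cap B|$; then $\alpha>0$. As $e_H(I\cap A,J)=0$, inequality (\ref{eq:mix}) gives $\alpha\le q^3/t=q^2/\tau$. The $\alpha\tau$ edges from $I\cap A$ to $B^*$ all end in $B^*\setminus J$, which has $|J\cap B|\le\alpha$ elements. By (\ref{eq:mix}) again, $\alpha\tau\le\alpha^2/q+\alpha\sqrt q$. Hence $\tau\le q/\tau+\sqrt q\le\frac32\sqrt q$, a contradiction.
\end{proof}

\subsection{The construction}

Take $G$ from Lemma \ref{lem:graph}, and denote the edges of the matching in (a) by $a_xb_x$ for $x\in[n]$. Let $m=\lceil\sqrt n\rceil$, and fix an injection $x\mapsto(i(x),j(x))$ from $[n]$ to $[m]^2$. Let $Z$ be a set of $\lfloor n^{1/4}\rfloor$ new elements, and let $\ell=\lfloor n^{1/8}/\log n\rfloor$. Choose maps $g_1,\dots,g_n:Z\to[\ell]$ such that
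\begin{enumerate}
\item[(G1)] for $x\ne x'$, the map $(g_x,g_{x'}):Z\to[\ell]^2$ is surjective;
\item[(G2)] for distinct $z,z'\in Z$, there is an $x$ with $g_x(z)>g_x(z')$.
\end{enumerate}
Such maps exist, since independent uniformly random maps fail with probability at most $n^2\ell^2e^{-|Z|/\ell^2}+|Z|^2(3/4)^n<1$.

The ground set of $P$ is $P^-\cup Z\cup P^+$, where
$$P^-=A\cup A^*\cup\{a_{z,i}:z\in Z,\ i\in[m]\},\qquad P^+=B\cup B^*\cup\{b_{z,j}:z\in Z,\ j\in[m]\},$$
and the $a_{z,i}$ and $b_{z,j}$ are new elements. Thus $|P|=2n+O(n^{3/4})$. For $x\in[n]$, define a linear order $<_x$ by listing the following seven groups from bottom to top:
\begin{enumerate}
\item the elements of $P^-$ that are not in groups 3, 4 or 6;
\item the element $b_x$;
\item the neighbours of $b_x$ in $G$ other than $a_x$;
\item for $c=1,\dots,\ell$ in turn: the elements $a_{z,i(x)}$ with $g_x(z)=c$, then the elements $z\in Z$ with $g_x(z)=c$, then the elements $b_{z,j(x)}$ with $g_x(z)=c$;
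\item the neighbours of $a_x$ in $G$ other than $b_x$;
\item the element $a_x$;
\item the remaining elements of $P^+$.
\end{enumerate}
Inside groups 1 and 7, follow one fixed linear order of the ground set if $x$ is even, and its reverse if $x$ is odd. Break all other ties arbitrarily. Let $P$ be the intersection of these $n$ orders, so that $\dim P\le n$.

An element of $P^-$ lies in group 1 for all but $O(\sqrt n)$ values of $x$. So any two of them lie in group 1 together both for an even and for an odd $x$, and $P^-$ is an antichain. Likewise $P^+$ is an antichain, and so is $Z$ by (G2). The following relations can be read off from the list.
\begin{enumerate}
\item[(R1)] For $a\in A\cup A^*$ and $b\in B\cup B^*$, we have $a\not<b$ if and only if $ab$ is an edge of $G$.
\item[(R2)] We have $a_x\not<b_{z,j}$ only if $j=j(x)$, and $a_{z,i}\not<b_x$ only if $i=i(x)$.
\item[(R3)] Every $a_{z,i}$ is below all of $B^*$, and every $b_{z,j}$ is above all of $A^*$.
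\item[(R4)] We have $a_{z,i}<z<b_{z,j}$ for all $z,i,j$. If $g_x(z)>g_x(z')$, then $a_{z,i(x)}\not<b_{z',j(x)}$.
\end{enumerate}
In particular, $P$ has height $3$. Next we show that every embedding of $P$ in dimension $n$ reproduces the maps $g_x$.

\begin{lemma}\label{lem:rigid}
Let $\psi=(\psi_1,\dots,\psi_n)$ embed $P$ into $[k]^n$. There is a permutation $y\mapsto x_y$ of $[n]$ such that $\psi_y(z)>\psi_y(z')$ whenever $z,z'\in Z$ and $g_{x_y}(z)>g_{x_y}(z')$.
\end{lemma}

\begin{proof}
Say that the coordinate $y$ \emph{reverses} a pair $(a,b)\in P^-\times P^+$ if $\psi_y(a)>\psi_y(b)$. A pair is reversed by some coordinate if and only if $a\not<b$. Choose $\alpha_y\in A\cup A^*$ with $\psi_y(\alpha_y)$ maximal, and $\beta_y\in B\cup B^*$ with $\psi_y(\beta_y)$ minimal.

If $y$ reverses an edge $ab$ of $G$, then it also reverses $(\alpha_y,b)$, $(a,\beta_y)$ and $(\alpha_y,\beta_y)$. By (R1) these are edges too, and $G$ has no $4$-cycle, so $a=\alpha_y$ or $b=\beta_y$. Hence the vertices of $G$ that are not of the form $\alpha_y$ or $\beta_y$ span no edge. There are at least $t$ of them in each class. By Lemma \ref{lem:graph}(c), the maps $y\mapsto\alpha_y$ and $y\mapsto\beta_y$ are bijections from $[n]$ to $A$ and to $B$.

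Fix $y$, and let $b^*\in B^*$ be a neighbour of $\alpha_y$. By the previous paragraph, only $y$ can reverse $(\alpha_y,b^*)$, so it does. Similarly, $y$ reverses $(a^*,\beta_y)$ for some $a^*\in A^*$. If $y$ also reverses a pair $(a_{z,i},b_{z',j})$, then (R3) gives
$$\psi_y(\alpha_y)>\psi_y(b^*)\ge\psi_y(a_{z,i})>\psi_y(b_{z',j})\ge\psi_y(a^*)>\psi_y(\beta_y).$$
Thus $\alpha_y\not<b_{z',j}$ and $a_{z,i}\not<\beta_y$, and by (R2) this determines $j$ and $i$. So each coordinate reverses pairs of the form $(a_{z,i},b_{z',j})$ for at most one $(i,j)$.

By (G1) and (R4), each of the $n$ pairs $(i(x),j(x))$ needs at least one coordinate. Therefore it gets exactly one, and this defines the permutation $y\mapsto x_y$. If $x=x_y$ and $g_x(z)>g_x(z')$, then $y$ must reverse $(a_{z,i(x)},b_{z',j(x)})$. By (R4),
$$\psi_y(z)\ge\psi_y(a_{z,i(x)})>\psi_y(b_{z',j(x)})\ge\psi_y(z').\qedhere$$
\end{proof}

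\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take $k$ and $M\subset[k]^2$ from Theorem \ref{thm:fox}, and let $\F=M\times[k]^{n-2}$. Suppose that $\psi$ embeds $P$ into $\F$, and apply Lemma \ref{lem:rigid}. For $c\in[\ell]$, let $R_c$ be the smallest interval containing $\{\psi_1(z):g_{x_1}(z)=c\}$, and define $R'_c$ in the same way from $\psi_2$ and $g_{x_2}$. The intervals $R_c$ are pairwise disjoint, and so are the intervals $R'_c$. By (G1), every $R_c\times R'_{c'}$ contains a point $(\psi_1(z),\psi_2(z))\in M$. This contradicts the choice of $M$, so $\F$ is (induced $P$)-free.

The grid $[k]^n$ is a union of $k^{n-1}$ chains, so $w\le k^{n-1}$. Therefore
$$\frac{|\F|}{w}\ge\sqrt k=2^{\Omega(n^{1/16}/\sqrt{\log n})}\ge2^{|P|^{1/17}}.\qedhere$$
\end{proof}

\end{document}
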